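\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{A Simple Construction of Approximate Distance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After a Johnson--Lindenstrauss projection, all Euclidean distances among $n$ points can be approximated within $1\pm\eps$ in $O(\eps^{-2}n^2\log n)$ time. Indyk and Silwal showed that, on a Word-RAM and for polynomial aspect ratio, the factor $\log n$ can be lowered to $\log^2(\eps^{-1}\log n)$. They proved a similar result for $\ell_1$. Their algorithm searches a family of random metric compression trees. We give a short proof of both results that replaces the trees by a double loop and the triangle inequality. It also removes the square from the logarithm, and for $\ell_1$ it is deterministic. We add brief proofs of the three matrix-vector theorems highlighted in their paper.
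\end{abstract}

\section{Introduction}

Points $x_1,\dots,x_n\in\R^d$ and a distance function $f$ determine the distance matrix $A_{ij}=f(x_i,x_j)$. Evaluating its entries one by one costs $O(n^2d)$ time. For the Euclidean distance, the Johnson--Lindenstrauss lemma \cite{JL84} replaces $d$ by $O(\eps^{-2}\log n)$ at the price of relative error $\eps$, and that dimension cannot be lowered in general.

Indyk and Silwal \cite{IS22} showed that the running time can nevertheless be lowered, by processing many coordinates in one word operation. This requires each coordinate to be cut down to a few bits. The difficulty is that the bits that matter for a pair of points depend on their distance, which is the quantity being computed. Their solution is a metric compression data structure. This note asks:
\begin{quote}
\textit{Can the relevant bits for each pair be located without building a data structure on the points?}
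\end{quote}
They can: the entries already computed say where to look.

\subsection{Our Results}

The introduction of \cite{IS22} states four theorems. Our main subject is the last of them, on constructing distance matrices, which has by far the longest proof (Appendix D of \cite{IS22}).

\begin{quote}
\textit{1. A simpler and faster construction of approximate distance matrices.}
\end{quote}

\begin{theorem}\label{thm:main}
Let $0<\eps<1$. Let $x_1,\dots,x_n\in\R^d$ be distinct points, and let $\Phi\ge4$ be a given upper bound on their aspect ratio. Put $L=\log(\eps^{-1}d\log\Phi)$.
\begin{enumerate}
\item[(a)] A matrix $B$ with $\|x_i-x_j\|_1\le B_{ij}\le(1+\eps)\|x_i-x_j\|_1$ for all $i,j$ can be computed deterministically in time
\[O\left(n^2+\frac{n^2dL}{\log n}\right).\]
\item[(b)] Suppose $\Phi\le\poly(n)$. With probability $1-1/\poly(n)$, a matrix $B$ with $B_{ij}=(1\pm\eps)\|x_i-x_j\|_2$ for all $i,j$ can be computed, after one random linear projection of the input, in time
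\[O\left(\eps^{-2}n^2\log(\eps^{-1}\log n)\right).\]
\end{enumerate}
\end{theorem}

This implies both parts of the theorem of \cite{IS22}; see Table~\ref{tab}. Their $\ell_1$ bound is derived under the assumption $dL=\Omega(\log n)$, which absorbs our term $n^2$, the size of the output. Their $\ell_2$ bound, like ours, does not count the initial projection. The projection takes $O(\eps^{-2}nd\log n)$ time, which is within the stated bound when $d\le n/\log n$.

\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Distance & Runtime & Prior Work \cite{IS22}\\ \hline
$\ell_1$, with $dL=\Omega(\log n)$ & $O(n^2dL/\log n)$, deterministic & $O(n^2dL^2/\log n)$, randomized\\
$\ell_2$, with $\Phi\le\poly(n)$ & $O(\eps^{-2}n^2\log(\eps^{-1}\log n))$ & $O(\eps^{-2}n^2\log^2(\eps^{-1}\log n))$
\end{tabular}}
\caption{Time to construct an entrywise $(1\pm\eps)$-approximate distance matrix.}
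\label{tab}
\end{table}

The idea is as follows. Given an upper bound $U$ on a distance, a few bits of each coordinate determine that distance up to an error $\eps U$. While filling the row of $x_i$, we obtain $U$ as the length of a detour through a pivot point. If the bound turns out to be loose, then we have found a point at most half as far from $x_i$ as the pivot. We compute that one distance directly and make the new point the pivot. This can happen only $\log\Phi$ times in a row of the matrix.

\begin{quote}
\textit{2. Brief proofs of the matrix-vector theorems.}
\end{quote}

Sections~\ref{sec:lp} and~\ref{sec:linf} reprove the other three theorems, and are independent of Section~\ref{sec:main}. For the exact $\ell_p^p$ product and the $\ell_\infty$ lower bound, the original arguments are already short, and we only condense them. For the approximate $\ell_\infty$ product, we use one Chebyshev polynomial in place of a composition of two, which also improves the exponent.

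\paragraph{Notation.}
We write $x(t)$ for coordinate $t$ of $x$, and logarithms are in base $2$. The aspect ratio is the largest distance between two input points divided by the smallest, in the norm under discussion.

As in \cite{IS22}, Theorem~\ref{thm:main} is for a Word-RAM with $\Theta(\log n)$-bit words and constant-time addition, subtraction and shifts. Coordinates and distances can be added, subtracted, compared, scaled by a power of two, and rounded to an integer or a power of two at unit cost. For integer inputs of $O(\log n)$ bits these are ordinary word operations or table lookups. Packed data is kept only in words. Sections~\ref{sec:lp} and~\ref{sec:linf} count arithmetic operations.

\subsection{Related Works}

\paragraph{Constructing Distance Matrices.}
The closest work is \cite{IS22}, and we know of no other proof of its construction theorem. It builds $O(\log n)$ randomly shifted compressed quadtrees from \cite{IRW17}, so that each point is padded in one of them. It then obtains each row by depth-first searches that maintain packed coordinates. We keep two of its ingredients: the evaluation of $\ell_1$ distances on packed words by table lookup, which is an instance of the Four Russians method \cite{ADKF70}, and the reduction from $\ell_2$ to $\ell_1$. We use neither the trees nor their padding and decompression lemmas.

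\paragraph{Quantization and Pivots.}
Keeping a separate short sketch for each distance scale is familiar from nearest neighbor search \cite{KOR00}. Rounding and then reducing modulo a small integer, so that nearby vectors can still be compared, is known as modulo quantization; see \cite{Bou12,DGM20,MJST20}. Bounding a distance by a detour through a nearby pivot is standard in distance oracles \cite{TZ05}. Triangle inequality bounds are used to skip distance evaluations in \cite{Vid86,KN19}, and the scan in \cite{KN19} also maintains an approximate nearest neighbor. Our contribution is to combine these devices so that a single sketch comparison either settles an entry or halves the distance to the pivot.

\section{A Simple Algorithm for $\ell_1$ and $\ell_2$ Distance Matrices}\label{sec:main}

Let $A_{ij}=\|x_i-x_j\|_1$. If $L\ge\frac14\log n$, then the direct $O(n^2d)$ algorithm already meets the bound of Theorem~\ref{thm:main}(a). So we assume that $L<\frac14\log n$ and that $n$ exceeds a suitable constant. In particular, $\log\Phi\le n^{1/4}$.

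Compute $\Delta=\max_jA_{1j}$ in $O(nd)$ time. All distances between distinct points lie in $[\Delta/\Phi,2\Delta]$. Call a power of two in $[\Delta/\Phi,12\Delta]$ a \emph{scale}. There are $O(\log\Phi)$ scales.

\subsection{Step 1: Preprocessing Residues}

\begin{lemma}\label{lem:est}
After $O(nd\log\Phi+n\log n)$ preprocessing time, the following query can be answered in time $O(1+dL/\log n)$. Given $i$, $j$ and a scale $U\ge A_{ij}$, return a number $E$ with
\[A_{ij}\le E\le A_{ij}+\eps U/32.\]
\end{lemma}

\begin{proof}
Let $K$ be the least power of two with $K\ge64d/\eps$. A residue modulo $2K$ occupies $b=\log(2K)\le L+8\le\frac12\log n$ bits. For each scale $U$, put $h=U/K$ and store the residues
\[\lfloor x_i(t)/h\rfloor \bmod 2K\qquad(i\in[n],\ t\in[d]).\]
Pack the residues of each point $m=\lfloor(\log n)/(2b)\rfloor$ to a word, filling the last word with zeros. For every pair $u,v$ of such words, tabulate
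\[T[u,v]=\sum_{s=1}^m\operatorname{dist}(u_s-v_s,\,2K\Z).\]
The table has $2^{2mb}\le n$ entries, each computed in $O(\log n)$ time. This gives the preprocessing bound.

For a query, consider the integers $\delta_t=\lfloor x_i(t)/h\rfloor-\lfloor x_j(t)/h\rfloor$. They satisfy
\begin{equation}\label{eq:round}
\big|h\delta_t-(x_i(t)-x_j(t))\big|<h.
\end{equation}
Since $|x_i(t)-x_j(t)|\le U=Kh$, we have $|\delta_t|\le K$, and hence $|\delta_t|=\operatorname{dist}(\delta_t,2K\Z)$. So $S=\sum_t|\delta_t|$ is a sum of $\lceil d/m\rceil=O(1+dL/\log n)$ table entries. Return $E=h(S+d)$. By \eqref{eq:round}, $A_{ij}\le E\le A_{ij}+2dh$, and $2dh\le\eps U/32$.
\end{proof}

\subsection{Step 2: Scanning with a Pivot}

The diagonal of $B$ is zero, and assigning $B_{ij}$ also assigns $B_{ji}$.

\begin{algorithm}[H]
\caption{Approximate Distance Matrix}\label{alg}
\begin{algorithmic}[1]
\For{$i=2,\dots,n$}
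  \State $B_{i1}\gets\|x_i-x_1\|_1$ and $r\gets1$ \Comment{$x_r$ is the pivot}
  \For{$j=2,\dots,i-1$}
    \State $U\gets$ the least power of two with $U\ge B_{ir}+B_{rj}$
    \State $E\gets$ the answer of Lemma~\ref{lem:est} to the query $(i,j,U)$
    \If{$E\ge U/16$}
      \State $B_{ij}\gets E$ \label{line:accept}
    \Else
      \State $B_{ij}\gets\|x_i-x_j\|_1$ and $r\gets j$ \label{line:reset} \Comment{computed directly}
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Accuracy and Runtime Analysis}

\begin{lemma}\label{lem:scan}
Algorithm~\ref{alg} outputs $B$ with $A_{ij}\le B_{ij}\le(1+\eps)A_{ij}$ for all $i,j$. For each $i$, it executes line~\ref{line:reset} at most $\log\Phi$ times.
\end{lemma}

\begin{proof}
We use induction over the assignments. When the pair $(i,j)$ is reached, we have $r<j<i$. The entry $B_{ir}$ was computed exactly. The entry $B_{rj}$ was assigned in an earlier row, so $A_{rj}\le B_{rj}\le2A_{rj}$. Therefore
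\begin{equation}\label{eq:U}
A_{ij}\le A_{ir}+A_{rj}\le U<2A_{ir}+4A_{rj}.
\end{equation}
In particular, $U$ is a scale and Lemma~\ref{lem:est} applies.

If line~\ref{line:accept} is executed, then $A_{ij}\ge E-U/32\ge U/32$. Hence $A_{ij}\le E\le A_{ij}+\eps U/32\le(1+\eps)A_{ij}$.

If line~\ref{line:reset} is executed, then $B_{ij}$ is exact. Moreover, \eqref{eq:U} and $A_{rj}\le A_{ir}+A_{ij}$ give
\[16A_{ij}\le16E<U<6A_{ir}+4A_{ij},\]
so $A_{ij}<A_{ir}/2$. Thus each change of pivot more than halves the distance from $x_i$ to the pivot, and at most $\log\Phi$ changes are possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The algorithm makes fewer than $n^2$ queries and computes $O(n\log\Phi)$ distances directly, each in $O(d)$ time. Including preprocessing, it takes time
\[O\left(n^2+\frac{n^2dL}{\log n}+nd\log\Phi\right).\]
The last term is dominated by the second, because $\log\Phi\le n^{1/4}$.

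(b) We apply the classical Gaussian embedding of $\ell_2$ into $\ell_1$ \cite{FLM77}. Let $G$ be a $k\times d$ matrix of independent standard Gaussians, and let $F=\sqrt{\pi/2}\,G/k$. Recall that if $g$ is a standard Gaussian vector and $\varphi$ is $\lambda$-Lipschitz, then $\Pr[|\varphi(g)-\mathbb{E}\varphi(g)|>\eta]\le2e^{-\eta^2/(2\lambda^2)}$ \cite[Theorem 5.6]{BLM13}. For a unit vector $v$, the vector $Gv$ is standard Gaussian. The function $\varphi(g)=\sqrt{\pi/2}\,\|g\|_1/k$ has mean $1$ and is $\sqrt{\pi/(2k)}$-Lipschitz. So
\[\Pr\big[\,\big|\|Fv\|_1-1\big|>\eps/4\,\big]\le2e^{-k\eps^2/(16\pi)}.\]
Rounding the entries of $F$ to within $\eps/(12k\sqrt d)$ changes $\|Fv\|_1$ by at most $\eps/12$, so finite precision suffices. By a union bound, for a suitable $k=O(\eps^{-2}\log n)$, with probability $1-1/\poly(n)$ we have
\[\|Fx_i-Fx_j\|_1=(1\pm\eps/3)\|x_i-x_j\|_2\qquad\text{for all }i,j.\]
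In that case the images have aspect ratio at most $2\Phi\le\poly(n)$. Apply part (a) to them with accuracy $\eps/3$. The total error is within $1\pm\eps$, since $(1+\eps/3)^2\le1+\eps$. The dimension is $k$ and $L=O(\log(\eps^{-1}\log n))$, so the time is $O(\eps^{-2}n^2\log(\eps^{-1}\log n))$.
\end{proof}

\section{Matrix-Vector Product Queries for $\ell_p^p$}\label{sec:lp}

The sorting and binomial expansion arguments of \cite{IS22} can be merged into one sweep that handles every $p$.

\begin{theorem}[\cite{IS22}]
Let $p\ge1$ be an integer and $A_{ij}=\|x_i-x_j\|_p^p$. For any $z\in\R^n$, the product $Az$ can be computed exactly in $O(ndp)$ time. For odd $p$ this follows $O(nd\log n)$ preprocessing, and for even $p$ no preprocessing is needed.
\end{theorem}

\begin{proof}
The matrix is a sum over coordinates, so it suffices to treat points $a_1\le\dots\le a_n$ on a line, sorted during preprocessing. Then $(Az)_i=Q_i(a_i)$, where
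\[Q_i(s)=\sum_{j\le i}z_j(s-a_j)^p+\sum_{j>i}z_j(a_j-s)^p.\]
By the binomial theorem, the $p+1$ coefficients of $Q_0$ can be computed in $O(np)$ time. For odd $p$ we have $Q_i(s)=Q_{i-1}(s)+2z_i(s-a_i)^p$, so each update and each evaluation takes $O(p)$ time. For even $p$ we have $Q_i=Q_0$, and the order is irrelevant.
\end{proof}

\section{Hardness and Approximation for $\ell_\infty$}\label{sec:linf}

In this section $A_{ij}=\|x_i-x_j\|_\infty$. The Orthogonal Vectors problem (OV) asks whether two lists of $n$ vectors in $\{0,1\}^d$ contain an orthogonal pair $a,b$, one from each list. The Strong Exponential Time Hypothesis (SETH) implies that for any $\alpha>0$ and $d=\omega(\log n)$, OV has no $O(n^{2-\alpha})$ time algorithm \cite{Wil05}.\footnote{A refutation of the Exponential Time Hypothesis, and hence of SETH, has been announced \cite{OAI26}. We have not checked it. The reduction below is unconditional, and no other result here involves SETH.} The reduction of \cite{IS22} uses three products, but one is enough.

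\begin{theorem}[\cite{IS22}]
OV reduces to one exact product $Az$ for $2n$ points in $\{0,1,2\}^d$. Consequently, under SETH, for any $\alpha>0$ and $d=\omega(\log n)$ this product cannot be computed in $O(n^{2-\alpha})$ time.
\end{theorem}

\begin{proof}
Take the points $\mathbf1-a$ for $a$ in the first list and $\mathbf1+b$ for $b$ in the second. Let $z$ be the indicator vector of the second list. The entry of $Az$ belonging to $a$ is $\sum_b\|a+b\|_\infty$. A term equals $2$ if $a\cdot b>0$, and is at most $1$ otherwise. So the entry is less than $2n$ exactly when $a$ is orthogonal to some $b$.
\end{proof}

\subsection{Approximate Queries over a Bounded Alphabet}

\begin{theorem}\label{thm:approx}
Let $x_1,\dots,x_n\in\{0,\dots,M\}^d$ and $0<\eps<1$. There is a matrix $B$ with $|A_{ij}-B_{ij}|\le\eps$ for all $i,j$, such that $Bz$ can be computed for any $z$ in time $n\,(2dM)^{O(\sqrt d\log(2M/\eps))}$.
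\end{theorem}

The exponent in \cite{IS22} is $O(M\sqrt d\log(Md/\eps))$. For $M=O(1)$ and $d\ge2$, Theorem~\ref{thm:approx} implies their bound $n\,d^{O(\sqrt d\log(d/\eps))}$. We use the standard Chebyshev approximation of the OR function \cite{NS94}, as they do for $M=1$.

\begin{proof}
Let $C$ be the Chebyshev polynomial of degree $m=\lceil\sqrt d\,\rceil$. It satisfies $|C|\le1$ on $[-1,1]$ and $C(1+1/d)\ge1+m^2/d\ge2$. Hence
\[P(s)=1-\left(\frac{C(1+(1-s)/d)}{C(1+1/d)}\right)^{\lceil\log(M/\eps)\rceil}\]
has $P(0)=0$ and $|P(s)-1|\le\eps/M$ for $1\le s\le d$. Its degree is $D=O(\sqrt d\log(2M/\eps))$.

Let $N_q(x,y)$ count the coordinates $t$ with $|x(t)-y(t)|\ge q$. Then $\|x-y\|_\infty$ is the number of $q\in[M]$ with $N_q(x,y)\ge1$. So $B_{ij}=\sum_{q=1}^MP(N_q(x_i,x_j))$ is within $\eps$ of $A_{ij}$.

Now $N_q(x,y)=\langle u(x),v_q(y)\rangle$ in dimension $R=d(M+1)$, where
\[u(x)_{t,a}=\mathbf1[x(t)=a],\qquad v_q(y)_{t,a}=\mathbf1[\,|a-y(t)|\ge q\,].\]
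Writing $P(s)=\sum_{e=1}^Dc_es^e$, we obtain
\[(Bz)_i=\sum_{q=1}^M\sum_{e=1}^Dc_e\Big\langle u(x_i)^{\otimes e},\ \sum_{j=1}^nz_j\,v_q(x_j)^{\otimes e}\Big\rangle.\]
The sums over $j$ do not depend on $i$. Computing them once and then taking the inner products costs $nMR^{O(D)}$ time.
\end{proof}

\end{document}
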